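\documentclass[12pt]{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb, amsmath}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\cO{{\mathcal O}}
\newcommand\bC{{\mathbf{C}}}
\newcommand\bP{{\mathbf{P}}}
\newcommand\fg{{\mathfrak g}}
\newcommand\fsl{{\mathfrak{sl}}}
\newcommand\eps{\epsilon}
\newcommand\al{\alpha}

\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\re}{Re}

\title[Rational singularities and Gaussian integrals]{Rational singularities, sums of commutators, and Gaussian integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

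\begin{abstract}
We give a short proof of Budur's theorem that the equation $[x_1,y_1]+\ldots+[x_g,y_g]=0$ in square matrices defines a variety with rational singularities when $g\ge 2$. A Gaussian integral reduces the theorem to the integrability of one explicit function. The inequality of arithmetic and geometric means bounds this function by a Fubini--Study volume form. The same proof applies to every reductive Lie algebra.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Write $\Mat(n,\bC)$ for the complex $n\times n$ matrices, with bracket $[x,y]=xy-yx$. This note contains a new proof of the following result.

\begin{theorem}[Budur \cite{Bu}]\label{thmMain}
For all $n\ge 1$ and $g\ge 2$, the closed subscheme
$$
X=\{[x_1,y_1]+\ldots+[x_g,y_g]=0\}\subset \Mat(n,\bC)^{2g}
$$
is a variety and has rational singularities.
\end{theorem}

Here varieties are reduced and irreducible, and both properties are part of what we prove.

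That $X$ is a complete intersection variety goes back to Crawley-Boevey \cite{CB}. Aizenbud--Avni \cite{AA} obtained rational singularities for $g\ge 12$. Budur reached $g\ge 2$ by combining the jet scheme criterion of Musta\c{t}\u{a} \cite{Mu} with Luna slices, a stratification by representation type, and the dimension bounds of \cite{CB, CB2}. Vernet \cite{Ve} extended this argument to totally negative quivers and repaired one case of its dimension estimate. Glazer--Hendel \cite{GH} simplified the proof of \cite{AA} and treated all semisimple Lie algebras for $g\ge 4$. Herbig--Schwarz--Seaton \cite{HSS} treated them for $g\ge 2$, using Musta\c{t}\u{a}'s criterion, a symplectic slice theorem, and a bound for linear subspaces of null cones.

The proof below has no jet schemes, slices, strata, induction, or case distinctions, and it assumes nothing about $X$ in advance. From the theory of singularities it takes only the existence of resolutions and Kempf's criterion. Put $\mu=\sum_i[x_i,y_i]$ and $d=\dim\fsl_n$. For $z\in \fsl_n$ put
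$$
D(z)=\det\big(1+(\ad z)^*\ad z\big).
$$
There are three steps.
\begin{itemize}
\item If the set $\{|\mu|\le\eps\}$ has volume $O(\eps^{2d})$ in every ball, then $X$ is a reduced complete intersection whose canonical form is locally square integrable. So it has rational singularities.
\item A Gaussian integration bounds this volume by a constant times $\eps^{2d}\int D^{-g}$.
\item The function $D^{-2}$ is at most the determinant of the complex Hessian of $\log D$. That determinant is integrable, since it is the density of the Fubini--Study volume on a quasi-projective variety.
\end{itemize}

The first step is known, and we prove it for completeness. Square integrability as a test for rational singularities goes back to Laufer \cite{La} and Burns \cite{Bur}. The test by pushforward of measures is due to Aizenbud--Avni \cite[Theorem 3.4]{AA} over $p$-adic fields; see \cite{Gl} for a version using only small neighborhoods of one value, and \cite{GHS} for the complex case. The second step is a complex analog of counting points on moment map fibers by Fourier transform, as in Hausel \cite{Ha}. The third step is, to our knowledge, new. The averaging inside it is the usual way to bound the capacity of a doubly stochastic operator, cf.\ Gurvits \cite{Gu}.

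No special feature of $\fsl_n$ is used, so we prove Theorem \ref{thmMain} in the following form.

\begin{theorem}[Herbig--Schwarz--Seaton \cite{HSS}]\label{thmRed}
Let $\fg$ be a complex reductive Lie algebra and let $g\ge 2$. The subscheme of $\fg^{2g}$ defined by $\sum_{i=1}^g[x_i,y_i]=0$ is a complete intersection variety with rational singularities.
\end{theorem}

Section \ref{sVol} carries out the first two steps. Section \ref{sLie} carries out the third and finishes the proof. Section \ref{sQuiv} is not needed for the two theorems. It treats the additional quivers that enter the applications to surface groups in \cite{Bu}.

\section{Volumes near zeros of moment maps}\label{sVol}

All schemes are of finite type over $\bC$. A reduced scheme $X$ has rational singularities if $\cO_X\to Rf_*\cO_Y$ is a quasi-isomorphism for a resolution of singularities $f:Y\to X$. Such a scheme is normal. We recall Kempf's criterion, cf.\ \cite[p.~50]{KKMS}.

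\begin{theorem}[Kempf]\label{thmKempf}
Let $X$ be a reduced Cohen--Macaulay scheme of pure dimension and $f:Y\to X$ a resolution. If the natural inclusion $f_*\omega_Y\subset\omega_X$ is an equality, then $X$ has rational singularities.
\end{theorem}

It is not necessary to assume that $X$ is normal or irreducible. Indeed, Grauert--Riemenschneider vanishing gives $Rf_*\omega_Y\simeq\omega_X$, and the Grothendieck dual of this isomorphism is $\cO_X\simeq Rf_*\cO_Y$.

\begin{prop}\label{propVol}
Let $F:\bC^N\to\bC^d$ be a polynomial map with $F(0)=0$. Suppose that for every open ball $B\subset \bC^N$,
\begin{equation}\label{eqVol}
\vol\{v\in B : |F(v)|\le\eps\}=O(\eps^{2d})\qquad\text{as }\eps\to 0.
\end{equation}
Then the scheme $X=F^{-1}(0)$ is a reduced complete intersection of codimension $d$ with rational singularities.
\end{prop}

\begin{proof}
{\it Step 1.} Let $T$ be an irreducible component of $X$ with its reduced structure. Let $c$ be its codimension, and let $r$ be the largest rank of $dF$ at a smooth point of $T$. Then $r\le c\le d$. Near a smooth point of $T$, choose holomorphic coordinates $(s,u)\in\bC^{N-c}\times\bC^c$ in which $T=\{u=0\}$. For $s$ in a small ball we have, uniformly in $s$,
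$$
F(s,u)=L_su+O(|u|^2),
$$
where $L_s$ is linear, bounded, and of rank at most $r$. For each $s$ choose a subspace $K\subset\ker L_s$ of dimension $c-r$. Then $F(s,u)=O(\eps)$ on the set
$$
\{u=u'+u'' :\ u'\in K^\perp,\ |u'|\le\eps,\ \ u''\in K,\ |u''|\le\eps^{1/2}\},
$$
whose volume is a positive constant times $\eps^{2r}\eps^{c-r}=\eps^{r+c}$. Integrating over $s$ and comparing with (\ref{eqVol}) gives $r+c\ge 2d$. Hence $r=c=d$.

Thus $X$ is a complete intersection, in particular Cohen--Macaulay, and the smooth open subset $U\subset X$ on which $dF$ has rank $d$ is dense. It follows that $X$ is reduced.

{\it Step 2.} By adjunction, $\omega_X$ is freely generated by
$$
\eta=\frac{dv_1\wedge\ldots\wedge dv_N}{dF_1\wedge\ldots\wedge dF_d}.
$$
Near a point of $U$ there are holomorphic coordinates of the form $(s,F)$ on $\bC^N$. If $dv=h(s,F)\,ds\wedge dF$ as top forms, then $\eta=h(s,0)\,ds$. Let $|\eta|^2$ be the measure on $U$ with density $|h(s,0)|^2$ in the coordinates $s$.

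Let $\chi:B\to[0,1]$ be continuous, with compact support in the locus where $dF$ has rank $d$. Using a partition of unity and the coordinates $(s,F)$, we get
$$
\int_{U\cap B}\chi\,|\eta|^2=\lim_{\eps\to0}\ \frac{1}{\vol\{w\in\bC^d:|w|\le\eps\}}\int_{B\cap\{|F|\le\eps\}}\chi .
$$
By (\ref{eqVol}) the right side is bounded independently of $\chi$. Therefore $\int_{U\cap B}|\eta|^2<\infty$.

Take a resolution $f:Y\to X$ that is an isomorphism over $U$. The rational top form $f^*\eta$ is square integrable on each open set $f^{-1}(X\cap B)$, and these sets cover $Y$. Since $|t|^{-2}$ is not integrable near $0\in\bC$, the form $f^*\eta$ has no pole along any divisor, so it is regular. Thus $f_*\omega_Y$ contains the generator $\eta$ of $\omega_X$, and Theorem \ref{thmKempf} applies.
\end{proof}

Now let $E$ and $V$ be finite-dimensional Hermitian vector spaces, and give their duals $E^\vee$ and $V^\vee$ the dual norms. To a linear map $\rho:E\to\End(V)$ we attach the moment map
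$$
\mu_\rho:V\times V^\vee\to E^\vee,\qquad \mu_\rho(x,y)(z)=y(\rho(z)x),
$$
and the function
$$
D_\rho(z)=\det\big(1+\rho(z)^*\rho(z)\big)\ge 1,\qquad z\in E.
$$
From here on, $dz$ denotes Lebesgue measure.

\begin{prop}\label{propGauss}
If $\int_E D_\rho(z)^{-1}dz<\infty$, then $\mu_\rho^{-1}(0)$ is a complete intersection variety with rational singularities.
\end{prop}

\begin{proof}
On a Hermitian space of dimension $m$, let $\gamma$ be the probability measure with density $\pi^{-m}e^{-|v|^2}$. For a linear form $\ell$ and an endomorphism $A$, one has the Gaussian integrals
$$
\int e^{2\sqrt{-1}\re\ell(v)}\,d\gamma(v)=e^{-|\ell|^2},\qquad
\int e^{-|Av|^2}\,d\gamma(v)=\det(1+A^*A)^{-1}.
$$
Let $d=\dim E$. We apply the first formula in $z$, then the first formula in $y$, then the second formula in $x$. All integrands are bounded, so the order of integration may be changed freely:
\begin{align*}
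\iint e^{-|\mu_\rho(x,y)|^2/\eps^2}\,d\gamma(x)\,d\gamma(y)
&=\iiint e^{2\sqrt{-1}\re y(\rho(z/\eps)x)}\,d\gamma(y)\,d\gamma(x)\,d\gamma(z)\\
&=\iint e^{-|\rho(z/\eps)x|^2}\,d\gamma(x)\,d\gamma(z)\\
&=\int D_\rho(z/\eps)^{-1}\,d\gamma(z)\ \le\ \frac{\eps^{2d}}{\pi^d}\int_E D_\rho(z)^{-1}\,dz.
\end{align*}
The first integrand is at least $e^{-1}$ where $|\mu_\rho|\le\eps$, and the density of $\gamma$ has a positive lower bound on every ball. So $\mu_\rho$ satisfies (\ref{eqVol}). By Proposition \ref{propVol}, the scheme $\mu_\rho^{-1}(0)$ is a reduced complete intersection with rational singularities, and hence normal. It is a cone, so it is connected. A connected normal scheme is irreducible.
\end{proof}

\section{An integral over semisimple Lie algebras}\label{sLie}

In this section $\fg$ is a complex semisimple Lie algebra of dimension $d$, with Killing form $\kappa(x,y)=\tr(\ad x\,\ad y)$. Let $x\mapsto x^*$ be the conjugate-linear involution equal to $-1$ on a compact real form of $\fg$. Then $[x,y]^*=[y^*,x^*]$, and
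$$
\langle x,y\rangle=\kappa(x,y^*)
$$
is a Hermitian inner product. For $\fsl_n$, the matrix $x^*$ is the conjugate transpose of $x$, and $\langle x,y\rangle=2n\tr(xy^*)$.

\begin{lemma}\label{lemSums}
Let $(u_i)$, $(v_j)$, $(w_k)$ be any three orthonormal bases of $\fg$, and put
$$
c_{ijk}=|\langle[w_k,u_i],v_j\rangle|^2.
$$
If any one of the three indices is fixed, the sum of $c_{ijk}$ over the other two is $1$.
\end{lemma}

\begin{proof}
Invariance of $\kappa$ gives $(\ad x)^*=\ad(x^*)$. So the squared Hilbert--Schmidt norm of $\ad x$ is $\kappa(x,x^*)=|x|^2$. Taking $x=w_k$ proves the claim for fixed $k$, and taking $x=u_i$ proves it for fixed $i$. For fixed $j$, take $x=v_j^*$. Here we use that $\langle[w_k,u_i],v_j\rangle=\langle[v_j^*,w_k],u_i^*\rangle$ by invariance, and that $(u_i^*)$ and $(v_j^*)$ are again orthonormal.
\end{proof}

Let $D(z)=\det(1+(\ad z)^*\ad z)$ for $z\in\fg$. The complex Hessian of $\log D$ at $z$ is the Hermitian form
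$$
H_z(w)=\frac{\partial^2}{\partial t\,\partial\bar t}\Big|_{t=0}\log D(z+tw),\qquad w\in\fg.
$$
We take its determinant in an orthonormal basis.

\begin{lemma}\label{lemKey}
For every $z\in\fg$ we have $\det H_z\ge D(z)^{-2}$.
\end{lemma}

\begin{proof}
Write $Z=\ad z$ and $W=\ad w$. The positive definite operators
$$
P=(1+Z^*Z)^{-1},\qquad P'=(1+ZZ^*)^{-1}=1-ZPZ^*
$$
both have determinant $D(z)^{-1}$. Put $M(t)=1+(Z+tW)^*(Z+tW)$. Then
$$
\frac{\partial}{\partial\bar t}\log\det M(t)=\tr\big(M(t)^{-1}W^*(Z+tW)\big).
$$
Differentiating in $t$ at $t=0$ gives
$$
H_z(w)=\tr(PW^*W)-\tr(PZ^*WPW^*Z)=\tr(P'WPW^*).
$$
Choose orthonormal bases with $Pu_i=p_iu_i$ and $P'v_j=p'_jv_j$, and an orthonormal basis $(w_k)$ that diagonalizes $H_z$. With the numbers $c_{ijk}$ of Lemma \ref{lemSums}, the last formula reads
$$
H_z(w_k)=\sum_{i,j}c_{ijk}\,p_ip'_j.
$$
For each $k$ the weights $c_{ijk}$ add up to $1$. The inequality of arithmetic and geometric means, followed by the other two cases of Lemma \ref{lemSums}, gives
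\[
\det H_z=\prod_kH_z(w_k)\ \ge\ \prod_{i,j,k}(p_ip'_j)^{c_{ijk}}=\prod_ip_i\prod_jp'_j=D(z)^{-2}.\qedhere
\]
\end{proof}

\begin{prop}\label{propInt}
The integral $\int_\fg D(z)^{-2}\,dz$ is finite.
\end{prop}

\begin{proof}
Write $\ad z$ in an orthonormal basis, and let $m_0(z),\ldots,m_L(z)$ be its minors of all sizes, including the empty minor $m_0=1$. The Cauchy--Binet formula gives $D=\sum_l|m_l|^2$. Consider the morphism
$$
\phi=[m_0:\ldots:m_L]:\fg\to\bP^L.
$$
The Fubini--Study form $\theta$ of $\bP^L$ pulls back to $\frac{\sqrt{-1}}{2}\partial\bar\partial\log D$, so
$$
\phi^*\theta^d=d!\,\det H_z\,dz.
$$
Resolve the singularities of the closure of the graph of $\phi$ in $\bP^d\times\bP^L$, leaving the graph itself unchanged. This embeds $\fg$ as an open subset of a compact complex manifold to which $\phi$ extends. The form $\phi^*\theta^d$ then extends smoothly to that manifold, so $\int_\fg\det H_z\,dz<\infty$. Now apply Lemma \ref{lemKey}.
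\end{proof}

\begin{proof}[Proof of Theorems \ref{thmMain} and \ref{thmRed}]
Theorem \ref{thmMain} is the case $\fg=\Mat(n,\bC)$ of Theorem \ref{thmRed}. A reductive Lie algebra is the direct sum of its center and a semisimple Lie algebra, and the center only multiplies the scheme by an affine space. So we may take $\fg$ semisimple.

Let $E=\fg$ and $V=\fg^{\oplus g}$, and let $\rho(z)$ act by $\ad z$ on each summand. Identify $\fg^\vee$ with $\fg$ by $\kappa$. Since $\kappa([z,x_i],y_i)=\kappa(z,[x_i,y_i])$, we have $\mu_\rho(x,y)=\sum_i[x_i,y_i]$. Moreover $D_\rho=D^g\ge D^2$, so $D_\rho^{-1}$ is integrable by Proposition \ref{propInt}. Proposition \ref{propGauss} gives the result.
\end{proof}

\section{Other quivers}\label{sQuiv}

Let $Q$ be a quiver with vertices $1,\ldots,r$, and let $\al$ be a dimension vector with all $\al_i\ge1$. For an arrow $a$ with tail $t(a)$ and head $h(a)$, let $x_a$ be a matrix of size $\al_{h(a)}\times\al_{t(a)}$ and $y_a$ a matrix of the transposed size. The zero scheme $X(Q,\al)$ of the moment map is defined by
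$$
\sum_{h(a)=i}x_ay_a=\sum_{t(a)=i}y_ax_a\qquad(1\le i\le r).
$$
The passage to surface groups in \cite[\S4]{Bu} requires rational singularities of $X(Q,\al)$ for certain quivers with at least two loops at each vertex and at least two arrows between any two vertices. The next statement covers these. It also contains \cite[Theorem 1.1]{Ve}. For the case $\al=(1,\ldots,1)$, compare the work of Wyss described in \cite[\S1]{Ve}.

\begin{theorem}
Let $Q$ be connected. Suppose that each vertex with $\al_i\ge2$ carries at least two loops, and that $Q$ stays connected after removing any one arrow $a$ with $\al_{h(a)}=\al_{t(a)}=1$. Then $X(Q,\al)$ is a complete intersection variety with rational singularities.
\end{theorem}

\begin{proof}
The case $r=1$ follows from Theorem \ref{thmRed}, so let $r\ge2$. Let $V$ be the space of tuples $(x_a)$ with its standard inner product. Let $E$ be the space of tuples $z=(z_i'+s_i\cdot1)_{1\le i\le r}$ with $z_i'\in\fsl_{\al_i}$, $s_i\in\bC$, and $s_1=0$. Define $(\rho(z)x)_a=z_{h(a)}x_a-x_az_{t(a)}$. Adding a common scalar to all $z_i$ does not change this expression, so the trace pairing identifies $\mu_\rho^{-1}(0)$ with $X(Q,\al)$. By Proposition \ref{propGauss}, it suffices to show that $D_\rho^{-1}$ is integrable.

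This function is a product with one factor for each arrow. The product of the loop factors depends only on $z'=(z_i')$, and it is integrable in $z'$ by Proposition \ref{propInt}. It remains to bound the integral over $s$ of the other factors, uniformly in $z'$.

If a matrix $A$ has eigenvalues $\lambda_l$, then $\det(1+A^*A)\ge\prod_l(1+|\lambda_l|^2)$. To see this, make $A$ triangular in an orthonormal basis and keep only the principal minors in the Cauchy--Binet formula. Let $\Gamma$ be the graph obtained from $Q$ by deleting the loops and replacing every other arrow $a$ with $\al_{h(a)}\al_{t(a)}$ parallel edges, one for each eigenvalue of $\rho(z)$ on the summand of $a$. The product of the non-loop factors is then at most
$$
\prod_{e\in\Gamma}f_e,\qquad f_e=\big(1+|s_{h(e)}-s_{t(e)}+b_e|^2\big)^{-1}\le 1,
$$
where the numbers $b_e$ depend only on $z'$.

By hypothesis, $\Gamma$ stays connected after removing any one edge. For a given $s$, remove an edge with the smallest value of $f_e$. The remaining edges contain a spanning tree, which has $r-1$ edges. Therefore
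$$
\prod_{e\in\Gamma}f_e\ \le\ \sum_T\ \prod_{e\in T}f_e^{\,1+1/(r-1)},
$$
where $T$ runs over the spanning trees of $\Gamma$. For each $T$, the functions $s_{h(e)}-s_{t(e)}+b_e$ with $e\in T$ are volume-preserving affine coordinates on the space $\bC^{r-1}$ of all $s$. So each summand has a finite integral that does not depend on $z'$.
\end{proof}

\end{document}
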